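\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\TS}{\textsc{Token Sliding}}
\newcommand{\TJ}{\textsc{Token Jumping}}
\newcommand{\td}{\operatorname{td}}

\title{On bicliques, semi-ladders and the parameterized complexity\\ of token sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \TS{} consists of a graph and two independent sets of size $k$, seen as placements of tokens. The question is whether one placement can be turned into the other by sliding tokens along edges, one at a time, so that no two tokens are ever adjacent. Bartier, Bousquet, Dallard, Lomer and Mouawad proved that, with parameter $k$, this problem is W[1]-hard on bipartite graphs and fixed-parameter tractable on bipartite $C_4$-free graphs. Tractability was later established for graphs of girth five, graphs of bounded degree and planar graphs, but it was left open even for bounded pathwidth.

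We prove that \TS{} is fixed-parameter tractable, in time linear in the size of the graph, on graphs with no $K_{t,t}$ subgraph and, more generally, on semi-ladder-free graphs. This covers bounded treewidth, excluded minors, bounded degeneracy and nowhere dense classes. Unless $\mathrm{FPT}=\mathrm{W[1]}$, the problem is therefore fixed-parameter tractable on a subgraph-closed class exactly when the class excludes a biclique. The algorithm rests on a structural result: if moving one token along a whole path counts as a single move, then every yes-instance on these graphs can be solved with a number of moves that does not depend on the size of the graph.
\end{abstract}

\section{Introduction}

A reconfiguration problem takes two solutions of a combinatorial problem and asks whether a series of small changes, each preserving feasibility, leads from one to the other. Sliding-block puzzles are the standard example, and similar questions have been studied for colorings, satisfying assignments and many kinds of vertex subsets. General background can be found in~\cite{Heuvel,Nishimura}, and the parameterized side of the subject is surveyed in~\cite{Survey}.

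\paragraph{Independent Set Reconfiguration.}
Put a token on each vertex of an independent set of size $k$. In \TS~\cite{HD}, a move takes one token to an adjacent vertex. In \TJ~\cite{KMM}, it takes one token to an arbitrary vertex. In both cases the occupied vertices must remain independent, and we have to decide whether a given target set can be reached. \TS{} is PSPACE-complete on planar graphs~\cite{HD}, on graphs of bounded bandwidth~\cite{Wrochna} and on bipartite graphs~\cite{LM}, and it is NP-hard already at treewidth four~\cite{AHMS}. From now on the parameter is $k$. On general graphs both problems are then XL-complete~\cite{BGS}.

On sparse graphs, \TJ{} is well understood. It is fixed-parameter tractable (FPT) on degenerate and nowhere dense classes~\cite{LMPRS}, and even on graphs with no $K_{t,t}$ subgraph~\cite{BMP}. Much less is known for \TS. Bartier, Bousquet, Dallard, Lomer and Mouawad~\cite{BBDLM} proved that it is W[1]-hard on bipartite graphs, and FPT, with a polynomial kernel, on bipartite $C_4$-free graphs. Tractability was extended to graphs of girth at least five in~\cite{Girth5}. Bartier, Bousquet and Mouawad~\cite{Galactic} obtained it for graphs of bounded degree, planar graphs and chordal graphs of bounded clique number. They asked about bounded pathwidth and treewidth, and named minor-free and nowhere dense classes as the next targets. To our knowledge all these cases have remained open, see also~\cite{Survey,Tape}. A negative answer was conceivable, since the sliding version of dominating set reconfiguration is XL-complete on graphs of bounded pathwidth~\cite{Tape}.

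\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l c c||}
\hline
Graph class & Earlier work & This paper\\
\hline\hline
Bipartite $C_4$-free & FPT~\cite{BBDLM} & FPT\\
\hline
Girth at least five & FPT~\cite{Girth5} & FPT\\
\hline
Bounded degree, planar & FPT~\cite{Galactic} & FPT\\
\hline
Bounded pathwidth or treewidth & Open & FPT\\
\hline
Minor-free, nowhere dense & Open & FPT\\
\hline
Bounded degeneracy, no $K_{t,t}$ subgraph & Open & FPT\\
\hline
Semi-ladder-free & Open & FPT\\
\hline
Bipartite & W[1]-hard~\cite{BBDLM} & --\\
\hline
\end{tabular}
\caption{\TS{} parameterized by the number of tokens. All entries of the last column follow from Theorem~\ref{thm:main}.}
\label{tab}
\end{table}

\paragraph{Our results.}
We settle all of these cases (Table~\ref{tab}). Semi-ladders are defined in Section~\ref{sec:prelim}. Excluding them is a weaker requirement than excluding a biclique, and it is also met by dense classes such as map graphs and fixed powers of nowhere dense classes~\cite{FPST}.

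\begin{theorem}\label{thm:main}
There are a computable function $F$ and an algorithm that, given $s$ and an instance of \TS{} with $k$ tokens on a graph $G$ with no semi-ladder of order $s$, solves the instance in time $F(k,s)\cdot(|V(G)|+|E(G)|)$. In particular, \TS{} is FPT parameterized by $k+t$ on graphs with no $K_{t,t}$ subgraph.
\end{theorem}

The bipartite $C_4$-free graphs of~\cite{BBDLM} are the bipartite case of $t=2$. Together with the hardness result of that paper, Theorem~\ref{thm:main} classifies all subgraph-closed classes (Section~\ref{sec:hard}).

Call a \emph{trip} a sequence of consecutive slides of a single token. Most of our work goes into the following statement.

\begin{theorem}\label{thm:trips}
There is a computable function $f$ such that, in a graph with no semi-ladder of order $s$, any two independent sets of size $k$ that are connected by slides are connected by at most $f(k,s)$ trips. In particular, they are connected by at most $f(k,s)\cdot|V(G)|$ slides.
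\end{theorem}

The proof is by induction on $k$. If two independent sets were very far apart, Ramsey's theorem would give many distant independent sets whose surroundings are copies of one another. Starting from one of them, we send the tokens, one after the other, to corresponding positions in other copies. The difficulty is that a token following a path in another copy may be blocked by the tokens left behind. We show that every step where this can happen is itself an opportunity to change copies (Lemma~\ref{lem:exit}). In the end two of the distant sets are brought to the same position in few trips, a contradiction.

Several ingredients have earlier sources. Semi-ladders, and the idea of choosing each new object so as to avoid witnesses collected from the previous ones, come from the progressive algorithms of Fabia\'nski, Pilipczuk, Siebertz and Toru\'nczyk~\cite{FPST}. Lemma~\ref{lem:uniform} plays the part that sunflowers play for \TJ{} in~\cite{LMPRS}. In Lemma~\ref{lem:plan} we store tokens on a long shortest path, as in~\cite{Galactic}, and we move the nearest token first, as in~\cite{FHOU,BBDLM}. The alternative in our algorithm, where we either find many candidates or branch, resembles the one used by Liu and Meng~\cite{LiuMeng} for \textsc{Independent Set Discovery}, a problem in which intermediate sets need not be independent. Sequences with a bounded number of slides, rather than trips, were studied on degenerate graphs in~\cite{AHM}.

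Our function $f$ comes from repeated use of Ramsey's theorem and is enormous. We obtain no polynomial kernel, so on bipartite $C_4$-free graphs the kernel of~\cite{BBDLM} still gives the better dependence on $k$.

\begin{question}
For fixed $t$, is the number of trips needed on graphs with no $K_{t,t}$ subgraph polynomial in $k$ whenever $t=2$, and at most exponential in a polynomial of $k$ in general? On which of these classes does \TS{} have a polynomial kernel?
\end{question}

Theorem~\ref{thm:main} applies when an even cycle is excluded as a subgraph. It does not answer the following question from~\cite{BBDLM}, because the graphs concerned may contain large semi-ladders.

\begin{question}
Is there some $p\ge3$ for which \TS{} is FPT on bipartite graphs with no induced $C_{2p}$?
\end{question}

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. We use Ramsey's theorem in its usual finite form: for all $r,c,n$ there is a computable $R$ such that every $c$-coloring of the $r$-subsets of $[R]$ is constant on the $r$-subsets of some $n$-element set.

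\paragraph{Graphs.}
Graphs are finite, simple and undirected. Two vertices \emph{touch} if they are equal or adjacent. A set of vertices, or a path, touches $v$ if one of its vertices does. We write $N[v]$ for the set of vertices touching $v$, put $N[X]=\bigcup_{v\in X}N[v]$, and let $G-X$ be the subgraph induced by $V(G)\setminus X$. For $C\subseteq V(G)$, let $Z(C)$ be the set of vertices that touch \emph{every} vertex of $C$.

\paragraph{Semi-ladders.}
A \emph{semi-ladder of order $s$} consists of vertices $a_1,\dots,a_s$ and $b_1,\dots,b_s$ such that $a_i$ touches $b_j$ whenever $j<i$, and $a_i$ does not touch $b_i$. This is the notion of~\cite{FPST} for the relation ``at distance at most one''. A class is \emph{semi-ladder-free} if the orders of the semi-ladders in its graphs are bounded.

\begin{observation}\label{obs:biclique}
A graph with no $K_{t,t}$ subgraph has no semi-ladder of order $3t$.
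\end{observation}

\begin{proof}
In a semi-ladder, if $j<i$, then $b_j$ is touched by $a_i$ but not by $a_j$, and $a_i$ touches $b_j$ but not $b_i$. So the $a_i$ are distinct, and so are the $b_i$. Each of $a_{2t+1},\dots,a_{3t}$ touches each of $b_1,\dots,b_{2t}$, and at least $t$ of the latter vertices are different from all of the former. This gives a $K_{t,t}$.
\end{proof}

From now on $s\ge2$, and $G$ has no semi-ladder of order $s$. Its induced subgraphs have the same property. To \emph{refine} a set $C\subseteq V(G)$ is to replace it by $C\cap N[z]$ for some $z\notin Z(C)$.

\begin{observation}\label{obs:chain}
A set can be refined at most $s-1$ times in a row.
\end{observation}

\begin{proof}
Let $b_i$ be the vertex used in the $i$-th refinement, and let $a_i$ be a vertex that this refinement removes. These vertices form a semi-ladder.
\end{proof}

\paragraph{Reconfiguration.}
A \emph{configuration} is an independent set of size $k$. The \emph{reconfiguration graph} has the configurations as nodes, two of them being adjacent if they differ by one slide. If $I$ is a configuration, $p\in I$, and $q$ lies in the same component of $G-N[I\setminus\{p\}]$ as $p$, then $(I\setminus\{p\})\cup\{q\}$ is obtained from $I$ by a \emph{trip}. We allow $p=q$. The \emph{trip distance} $\td(I,J)$ is the least number of trips leading from $I$ to $J$. It is finite exactly when $I$ and $J$ are connected by slides, and it is a metric on each component of the reconfiguration graph. We often number the tokens in order to follow them along a sequence, but $\td$ ignores this numbering.

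\section{Positive results}

\subsection{Selecting tuples in semi-ladder-free graphs}\label{sec:select}

Let $C_1,\dots,C_q\subseteq V(G)$ and $m\ge1$. The following \emph{selection rule} picks tuples $r^1,\dots,r^m\in V(G)^q$ one after the other, while building a set of forbidden pairs.

Suppose that $r^1,\dots,r^{i-1}$ have been picked. For each $j\in[q]$ and each $A\subseteq[i-1]$ not considered before, including $A=\emptyset$ at the start, check whether some vertex outside $Z(C_j)$ touches $r^a_j$ for all $a\in A$. If so, fix one such vertex $z(j,A)$ and declare the pair $(j,z(j,A))$ \emph{forbidden}. A tuple $r$ \emph{violates} a pair $(j,z)$ if $r_j$ touches $z$. The next tuple $r^i$ may be any tuple that violates no forbidden pair. At most $q2^m$ pairs are ever forbidden.

\begin{lemma}\label{lem:select}
If $r^1,\dots,r^m$ are picked by the selection rule, then for each $j\in[q]$, every vertex outside $Z(C_j)$ touches $r^i_j$ for fewer than $s$ indices $i$.
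\end{lemma}

\begin{proof}
Suppose that $z\notin Z(C_j)$ touches $r^i_j$ for $i=i_1,\dots,i_s$, where $i_1<\dots<i_s$. For $c\in[s]$, put $b_c=r^{i_c}_j$ and $a_c=z(j,\{i_1,\dots,i_{c-1}\})$. The vertex $a_c$ is defined because $z$ is a candidate for it, and it touches $b_1,\dots,b_{c-1}$. It does not touch $b_c$, since $(j,a_c)$ was forbidden before $r^{i_c}$ was picked. We have found a semi-ladder of order $s$.
\end{proof}

\begin{lemma}\label{lem:uniform}
Every list of at least $2m(q2^{m+1})^{qs}$ tuples from $V(G)^q$ has a sublist of $m$ tuples with the following property. For each $j\in[q]$, every vertex touches the $j$-th entry either of all these tuples or of fewer than $s$ of them.
\end{lemma}

\begin{proof}
We maintain a sublist $\mathcal F$ and sets $C_j$ containing the $j$-th entries of its members. Initially $\mathcal F$ is the whole list and $C_j=V(G)$. Apply the selection rule, always picking a member of $\mathcal F$ that has not been picked yet. If $m$ members are picked, we are done by Lemma~\ref{lem:select}, since the vertices of $Z(C_j)$ touch all the $j$-th entries.

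Otherwise every member not yet picked violates a forbidden pair. As long as $|\mathcal F|\ge2m$, at least $|\mathcal F|/(q2^{m+1})$ members violate the same pair $(j,z)$. Keep only these, refine $C_j$ to $C_j\cap N[z]$, and start again. By Observation~\ref{obs:chain} we start again fewer than $qs$ times, so $|\mathcal F|\ge 2m$ holds throughout.
\end{proof}

\subsection{\TS{} with a bounded number of trips}\label{sec:plans}

We first introduce a relaxed kind of solution. Each token is given many alternative routes, and it only blocks the vertices that touch several of them.

A \emph{schedule} of length $L$ is a sequence $\mu_1,\dots,\mu_L\in[k]$, where $\mu_j$ is the token that moves at step $j$. A \emph{route} for token $i$ is a sequence of vertices $r_0,\dots,r_L$ with $r_j=r_{j-1}$ whenever $\mu_j\ne i$. Suppose that every token has a list of $m$ routes, with repetitions allowed. The \emph{shadow} of a token at time $j$ is the set of vertices that touch $r_j$ for at least $s$ routes $r$ in its list. Let $H_j$ be obtained from $G$ by deleting the shadows at time $j$ of all tokens other than $\mu_j$. The lists form a \emph{plan} from a configuration $S$ to a configuration $T$ if the following conditions hold.
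\begin{itemize}
\item[(P1)] All routes of a token have the same first vertex and the same last vertex. The first vertices of the $k$ tokens form $S$, and their last vertices form $T$.
\item[(P2)] For every step $j$ and every route $r$ in the list of $\mu_j$, the vertices $r_{j-1}$ and $r_j$ belong to the same component of $H_j$.
\end{itemize}

\begin{lemma}\label{lem:plan}
If there is a plan from $S$ to $T$ of length at most $L$ with $m\ge3k^2sL$ routes per token, then $\td(S,T)\le4k^2L$.
\end{lemma}

\begin{proof}
Choose one route for each token, uniformly and independently at random. Let $I_j$ be the set of positions at time $j$. For each step $j$ we define fewer than $3k^2$ bad events, each of probability less than $s/m$. We then show that if none of them occurs and $I_{j-1}$ is a configuration, then $I_j$ is a configuration and $\td(I_{j-1},I_j)\le4k^2$. The lemma follows by the union bound.

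\smallskip\noindent\emph{The bad events.}
Let $p$ and $q$ be the positions of $\mu_j$ before and after step $j$, and let $O$ be the set of positions of the other tokens. Let $K$ be the component of $H_j$ containing $p$ and $q$. Take a shortest path from $p$ to $q$ in $K$, and let $Q$ consist of its first $2k+3$ vertices, or of the whole path if it is shorter. For $v\in V(K)$, let $\delta(v)$ be the distance in $K$ from $v$ to $Q$. For each vertex $v$ of $G$ that touches $K$, let $v^+$ be a vertex of $K$ that touches $v$ and minimizes $\delta$. Ties are broken by a fixed rule, so these objects depend only on the route of $\mu_j$.

For each token $h\ne\mu_j$, we declare it bad that the position of $h$ touches
\begin{itemize}
\item a given vertex of $Q$, or $q$, or $q^+$; or
\item the vertex $v^+$, where $v$ is the position of a given token other than $h$ and $\mu_j$ (if $v^+$ is defined).
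\end{itemize}
There are at most $(k-1)(3k+3)<3k^2$ such events. In each of them, the vertex to be touched is determined by the routes of the tokens other than $h$. It lies in $H_j$, and hence outside the shadow of $h$. So the event has probability less than $s/m$.

\smallskip\noindent\emph{Carrying out the step.}
Suppose that no bad event occurs and that $I_{j-1}=O\cup\{p\}$ is a configuration. Then $O$ touches neither $q$ nor any vertex of $Q$. In particular $I_j=O\cup\{q\}$ is a configuration, and if $q\in Q$ then one trip suffices. So assume that $Q$ has $2k+3$ vertices.

Let $O'$ be the set of vertices of $O$ that touch $K$, and let $z\in\{p,q\}$. We show that, from $O\cup\{z\}$, at most $2k^2$ trips bring the tokens of $O'\cup\{z\}$ to the first, third, fifth, \dots\ vertices of $Q$. The resulting configuration is the same for $z=p$ and $z=q$, so this finishes the proof. Tokens will only slide to vertices of $K$, so those of $O\setminus O'$ can be ignored. Note that $Q$ is an induced path. Hence, when no other token touches $Q$, any $c$ tokens on $Q$ can be packed at its beginning with $c$ trips, and rearranged at will with $2c$ trips.

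We bring the tokens $v\in O'\cup\{z\}$ to $Q$ in nondecreasing order of $\delta(v^+)$, with $z$ first in case of a tie. If $\delta(v^+)=0$, then $v$ touches $Q$. So $v=z$, this token comes first, and it simply moves to $v^+$. This is always the case for $z=p$. Otherwise the token slides to $v^+$ and then follows a shortest path in $K$ to $Q$. We check that this is possible.

Let $w$ be the position of a token that is still waiting. The vertices after $v^+$ on the path have $\delta$-value less than $\delta(v^+)\le\delta(w^+)$, so they do not touch $w$. The vertex $v^+$ does not touch $w$ either. Indeed, for $w\in O'$ this would be a bad event, and for $w=z$ our order gives $\delta(v^+)<\delta(w^+)$.

It remains to avoid the tokens already on $Q$. Only the last two vertices of the path touch $Q$. Let $b$ be the one outside $Q$. As $Q$ is a shortest path in $K$, the neighbors of $b$ on $Q$ lie among three consecutive vertices. Removing these three vertices and their neighbors from $Q$ leaves at least $2k-2$ vertices, and hence room for $k-1$ tokens. No waiting token touches $Q$, so we can move the tokens of $Q$ there before the new token sets out.

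Each token thus costs at most $2(k-1)+1$ trips, and the final packing costs at most $k$. The total is at most $2k^2$.
\end{proof}

\begin{proposition}\label{prop:algo}
There is an algorithm that, given $s$, $L\ge1$, $G$ and configurations $S$ and $T$, accepts if $\td(S,T)\le L$ and rejects if $\td(S,T)=\infty$. It runs in time $g(k,s,L)\cdot(|V(G)|+|E(G)|)$ for a computable function $g$.
\end{proposition}

\begin{proof}
Put $m=3k^2sL$ and fix an ordering of $S$. For every schedule of length $L$ and every ordering of $T$, we explore a search tree. A node consists of sets $C(i,j)\subseteq V(G)$ for $i\in[k]$ and $0\le j\le L$. At the root they all equal $V(G)$. Call a route $r$ for token $i$ \emph{admissible} if it goes from the $i$-th vertex of $S$ to the $i$-th vertex of $T$ and, whenever $\mu_j=i$, the vertices $r_{j-1}$ and $r_j$ lie in the same component of
\[
G-\bigcup_{h\ne i}Z(C(h,j)).
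\]

For each token $i$, apply the selection rule with the sets $C(i,0),\dots,C(i,L)$, picking admissible routes only and allowing repetitions. Suppose that all $k$ runs produce $m$ routes. By Lemma~\ref{lem:select}, the shadow of $h$ at time $j$ is contained in $Z(C(h,j))$. So the lists form a plan, and we accept. This is correct by Lemma~\ref{lem:plan}.

Otherwise the run for some token $i$ gets stuck, which means that every admissible route for $i$ violates a forbidden pair. For each forbidden pair $(j,z)$ of this run, create a child in which $C(i,j)$ is refined to $C(i,j)\cap N[z]$. A node has at most $(L+1)2^m$ children, and the depth is less than $k(L+1)s$ by Observation~\ref{obs:chain}. We reject if no node of any tree accepts.

Suppose that $\td(S,T)\le L$. Fix a sequence of exactly $L$ trips from $S$ to $T$, and consider the tree for its schedule and its ordering of $T$. Call a node \emph{consistent} if, for all $i$ and $j$, the position of token $i$ at time $j$ in this sequence lies in $C(i,j)$. The root is consistent. At a consistent node, every vertex of $Z(C(h,j))$ touches the position of $h$ at time $j$, so the $k$ routes of our sequence are admissible. If the node does not accept, one of these routes violates a forbidden pair of the stuck run, and the corresponding child is consistent. Since the tree is finite, some node accepts.

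Each set $Z(C)$ and each vertex $z(j,A)$ can be found in linear time by counting neighbors. To find an admissible route that violates no forbidden pair, compute the set of possible values of $r_j$ for $j=0,1,\dots,L$ in turn. Each set is obtained from the previous one by at most one computation of connected components, followed by the removal of the vertices excluded by the forbidden pairs. This gives the claimed running time.
\end{proof}

\subsection{Bounding the number of trips}\label{sec:bound}

This section proves Theorem~\ref{thm:trips} by induction on $k$. We can take $f(1,s)=1$. Let $k\ge2$ and $d=\max_{k'<k}f(k',s)$. The induction hypothesis is used only in the following form.

\begin{observation}\label{obs:fixed}
If a sequence of slides from $I$ to $J$ moves only a proper subset of the tokens, then $J$ can be reached from $I$ by at most $d$ trips of these tokens.
\end{observation}

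\begin{proof}
Apply the induction hypothesis in $G-N[X]$, where $X$ is the set of positions of the remaining tokens.
\end{proof}

We fix the constants
\[
\ell=2^k(4d+4),\qquad L=8k^2\ell,\qquad m=3k^2sL,\qquad \Delta=4k^2L .
\]
Let $\mathcal C$ be a component of the reconfiguration graph. Suppose, for a contradiction, that it contains two configurations at trip distance at least $N$. Here $N>4d$ is a large number that depends only on $k$ and $s$, and is specified at the end of the section.

\subsubsection{Distant configurations}

\begin{lemma}\label{lem:distant}
For every $M$, if $N$ is large enough in terms of $k$, $s$ and $M$, then $\mathcal C$ contains configurations $I^1,\dots,I^M$, pairwise at trip distance more than $\Delta$, and there are vertices $v^\alpha\in I^\alpha$ that pairwise touch.
\end{lemma}

\begin{proof}
Take configurations $J_0,\dots,J_N$ along a shortest sequence of trips, so that $\td(J_i,J_j)=|i-j|$. Expand the trips into slides and number the tokens. Put $E=\Delta+2d+5$ and $n=\max\{s,2kM+2\}$.

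Given indices $i_1<\dots<i_n$, write $D_a=J_{i_a}$, let $v_a$ be the position of token $1$ in $D_a$, and let $W[a,b]$ be the sequence of slides from $D_a$ to $D_b$. We say that $W[a,b]$ touches a vertex if one of its configurations does. By Ramsey's theorem, we can choose the indices among the multiples of $E$ so that
\begin{itemize}
\item[(i)] the set of tokens of $D_b$ that touch $v_a$ is the same for all $a<b$; and
\item[(ii)] $W[b,c]$ touches $v_a$ either for all $a<b<c$ or for no $a<b<c$.
\end{itemize}
If the set in (i) contains token $1$, then the $v_a$ pairwise touch, and $D_1,\dots,D_M$ are as required. If it contains another token, then the position of that token in $D_b$ touches $v_a$ for all $a<b$ but does not touch $v_b$. This is a semi-ladder of order $n\ge s$, which is impossible. So we may assume that the set is empty.

We claim that there is a set $X$ of at most $k$ vertices such that, for $2\le a\le n-2$, some configuration $I_a$ meets $X$ and is within trip distance $d+1$ of a configuration of $W[a,a+1]$. We use the following remark. If exactly one of two configurations that differ by a slide touches a vertex $v$, then it does so with a single token, and this token can move to $v$.

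Suppose that the first alternative of (ii) holds, and take $X=\{v_1\}$. The sequence $W[a,a+1]$ touches $v_1$, but $D_a$ does not. In the first configuration that touches $v_1$, move a token to $v_1$. This gives $I_a$.

Suppose that the second alternative holds, and take $X=D_n$. Now $D_a$ touches $v_a$, but $W[a+1,n]$ does not. So the last configuration of $W[a,n]$ that touches $v_a$ lies in $W[a,a+1]$. In that configuration, move the token touching $v_a$ to $v_a$ and leave it there. The other tokens never touch $v_a$ again, so they can perform all their remaining slides of $W[a,n]$. The resulting configuration $I_a$ contains at least $k-1\ge1$ vertices of $X$, and by Observation~\ref{obs:fixed} it is reached in at most $d+1$ trips. This proves the claim.

Each $I_a$ is within trip distance $d+2$ of some $J_i$ with $i_a\le i\le i_{a+1}$. Hence $I_2,I_4,\dots,I_{2kM}$ are pairwise at trip distance at least $E-2(d+2)>\Delta$. At least $M$ of them contain the same vertex of $X$.
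\end{proof}

\subsubsection{Contacts and tours}

A \emph{contact} is a configuration $O\cup\{c_1,c_4\}$, with $|O|=k-2$, together with an induced path $c_1c_2c_3c_4$ in $G-N[O]$. We call it a contact \emph{between} the tokens on $c_1$ and $c_4$.

\begin{lemma}\label{lem:contact}
Let $I\in\mathcal C$, and partition its tokens into two nonempty parts. Then at most $2d$ trips lead from $I$ to a contact between two tokens from different parts.
\end{lemma}

\begin{proof}
Since $N>4d$, some sequence of slides leads from $I$ to a configuration at trip distance more than $2d$ from $I$. Write its configurations as $U_i\cup W_i$ for $i\ge0$, where $U_i$ and $W_i$ are the positions of the two parts. Let $e$ be the largest index such that no vertex of $U_0\cup\dots\cup U_e$ touches a vertex of $W_0\cup\dots\cup W_e$. For all $i,j\le e$, we can reach $U_i\cup W_j$ from $I$ by moving first one part and then the other. By Observation~\ref{obs:fixed}, $2d$ trips suffice. In particular, $U_e\cup W_e$ is not the last configuration of the sequence.

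By symmetry, assume that the next slide takes a token from $c_1\in U_e$ to a vertex $c_2$. By the choice of $e$, some $W_j$ with $j\le e$ touches $c_2$. Take the largest such $j$. As $W_e$ does not touch $c_2$, we have $j<e$. Thus $W_{j+1}$ arises from $W_j$ by a slide from some $c_3$ to some $c_4$, and $c_3$ touches $c_2$.

Put $O=(U_e\setminus\{c_1\})\cup(W_{j+1}\setminus\{c_4\})$. The vertex $c_2$ touches no vertex of $O\cup\{c_4\}$, and $c_3$ touches no vertex of $O\cup\{c_1\}$. In particular $c_2\ne c_3$. So $c_1c_2c_3c_4$ is an induced path in $G-N[O]$, and $U_e\cup W_{j+1}$ is the required contact.
\end{proof}

Take $I^1,\dots,I^M$ from Lemma~\ref{lem:distant}. Number the tokens of each $I^\alpha$ so that token $1$ is on $v^\alpha$. We call these numbers \emph{roles}, because the tokens of the plan constructed later will exchange them.

The \emph{tour} of $I^\alpha$, or tour $\alpha$, is the following sequence of trips. For each partition of the roles into two nonempty parts, go to the contact given by Lemma~\ref{lem:contact}, perform the four slides $c_1\to c_2\to c_1$ and $c_4\to c_3\to c_4$, and return by reversing the trips. Add trivial trips so that the tour has exactly $\ell$ steps. Every role ends where it started. Let $\Gamma$ be the graph on the roles that has an edge for each of these contacts. It has an edge across every partition, so it is connected.

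A \emph{spot} is a pair $x=(h,j)$, where $h$ is a role and $0\le j\le\ell$. We write $x^\alpha$ for the position of role $h$ at time $j$ in tour $\alpha$, and we identify two spots if their positions agree in every tour.

We now discard tours several times, renumbering the remaining ones in order. We take $M$ so large that $2m+2$ tours remain at the end. By the pigeonhole principle, Lemma~\ref{lem:uniform} and Ramsey's theorem, in this order, we can ensure the following.
\begin{itemize}
\item[(U1)] All tours have the same schedule, and their contacts occur at the same times, with the same roles on $c_1$ and $c_4$. In particular they have the same graph $\Gamma$.
\item[(U2)] For every spot $x$, each vertex touches $x^\alpha$ either for all $\alpha$ or for fewer than $s$ indices $\alpha$. We write $Z(x)$ for the set of vertices of the first kind.
\item[(U3)] For all spots $x,y$, possibly equal, and all $\alpha\ne\beta$, whether $x^\alpha$ touches $y^\beta$ depends only on $x$, $y$ and on which of $\alpha,\beta$ is larger.
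\end{itemize}
Two spots $x$ and $y$ are \emph{linked} if $x^\alpha$ touches $y^\beta$ for all $\alpha$ and $\beta$, including $\alpha=\beta$. A spot is \emph{tight} if it is linked to itself. The spot $(1,0)$ is tight by Lemma~\ref{lem:distant}. Spots that do not touch in some tour are not linked. This applies in particular to the spots of two different roles at the same time. Define
\[
Y^\alpha(x)=\begin{cases}Z(x)&\text{if $x$ is tight,}\\ N[x^\alpha]&\text{otherwise.}\end{cases}
\]
In both cases $Z(x)\subseteq Y^\alpha(x)\subseteq N[x^\alpha]$.

\begin{observation}\label{obs:unlinked}
Let $x$ and $y$ be spots that are not linked. If $\alpha\ne\beta$, then $x^\beta$ does not touch $y^\alpha$, and hence $x^\beta\notin Y^\alpha(y)$. Moreover, $x^\beta\notin Z(y)$ for every $\beta$.
\end{observation}

\begin{proof}
Suppose that $x^\beta$ touches $y^\alpha$ for some $\beta<\alpha$, the other order being symmetric. By (U3) this holds for all $\beta<\alpha$. There are at least $2s$ tours, so each of $x^1,\dots,x^s$ touches $y^\alpha$ for at least $s$ indices $\alpha$, and hence for all $\alpha$ by (U2). Applying (U2) again, every $y^\alpha$ touches every $x^\beta$. So $x$ and $y$ are linked, a contradiction. The last assertion follows by taking any $\alpha\neq\beta$.
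\end{proof}

Discarding more tours affects neither (U1)--(U3), nor the sets $Z(x)$, nor which spots are linked.

\subsubsection{Safe steps and exits}

Consider step $j$ of the tours. Let $p_j$ and $q_j$ be the spots of the moving role before and after the step, and let $O_j$ be the set of spots of the other roles at that time. In tour $\alpha$, fix a path $P_j^\alpha$ from $p_j^\alpha$ to $q_j^\alpha$ that touches no $y^\alpha$ with $y\in O_j$. This path lies in the graph
\[
G_j^\alpha=G-\bigcup_{y\in O_j}Y^\alpha(y).
\]
A last application of Ramsey's theorem leaves exactly $2m+2$ tours with the following additional property.
\begin{itemize}
\item[(U4)] For each step $j$, each $y\in O_j$ and $\alpha\ne\beta$, the truth of each of the statements ``$P_j^\alpha$ touches $y^\beta$'' and ``$p_j^\alpha$ and $q_j^\beta$ lie in the same component of $G_j^\alpha$'' depends only on $j$, $y$ and on which of $\alpha,\beta$ is larger.
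\end{itemize}

Step $j$ is \emph{safe} if $P_j^\beta$ lies in $G_j^\alpha$ for all $\alpha$ and $\beta$. It is a \emph{left exit} if $p_j^\alpha$ and $q_j^\beta$ lie in the same component of $G_j^\alpha$ for all $\beta<\alpha$, and a \emph{right exit} if this holds for all $\beta>\alpha$. An \emph{exit} is a left or right exit. Informally, a safe step can be performed in another tour while the other tokens stay in tour $\alpha$, and an exit lets the moving token pass from tour $\alpha$ to another tour.

\begin{lemma}\label{lem:exit}
Every step is safe or an exit. Moreover, if $q_j$ is tight or linked to $p_j$, then step $j$ is an exit.
\end{lemma}

\begin{proof}
We drop the index $j$. For the second assertion, let $\beta\ne\alpha$. The vertex $q^\beta$ lies in $G^\alpha$ by Observation~\ref{obs:unlinked}, and it touches $q^\alpha$ or $p^\alpha$. So it lies in the component of $G^\alpha$ that contains $P^\alpha$.

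For the first assertion, suppose that the step is not safe. No path $P^\beta$ meets $Z(y)$ for $y\in O$, since $Z(y)\subseteq N[y^\beta]$. So the path of some tour touches the position, in a different tour, of a spot of $O$ that is not tight. Put $\beta=m+1$. This index has at least $m\ge ks$ indices on each side. By (U4), the path $P^\beta$ touches $y^\gamma$ for some $\gamma\ne\beta$ and some $y\in O$ that is not tight.

Let $w$ be the \emph{last} vertex of $P^\beta$ that touches such a vertex $y^\gamma$, and fix $y$ and $\gamma$ accordingly. Assume that $\gamma<\beta$, the other case being symmetric. For each $x\in O$, the vertex $w$ does not touch $x^\beta$. By (U2), it therefore touches $x^\alpha$ for fewer than $s$ indices $\alpha$. Hence there is some $\alpha>\beta$ such that $w$ touches no $x^\alpha$ with $x\in O$. We note three facts.
\begin{itemize}
\item The part of $P^\beta$ from $w$ to $q^\beta$ lies in $G^\alpha$. It avoids $Z(x)$ for all $x\in O$. If $x\in O$ is not tight, then it also avoids $N[x^\alpha]$, by the choices of $w$ and $\alpha$.
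\item The vertex $y^\gamma$ lies in $G^\alpha$. This follows from Observation~\ref{obs:unlinked}, because $\gamma\ne\alpha$ and $y$ is linked to no spot of $O$, not even to itself.
\item The path $P^\alpha$ touches $y^\gamma$. This follows from (U4), because $P^\beta$ touches $y^\gamma$ and $\gamma$ is smaller than both $\alpha$ and $\beta$.
\end{itemize}
So within $G^\alpha$ we can walk from $p^\alpha$ along $P^\alpha$ to $y^\gamma$, then to $w$, and then along $P^\beta$ to $q^\beta$. As $\beta<\alpha$, the step is a left exit by (U4).
\end{proof}

Let $\mathcal A$ be the set of roles that perform at least one exit, and let $\mathcal B$ be the set of the other roles. Every role takes part in a contact and therefore performs some step. Since the tour is closed, every spot of a role is the end of one of its steps. Lemma~\ref{lem:exit} thus gives the following.

\begin{observation}\label{obs:roles}
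Role $1$ belongs to $\mathcal A$. If $u\in\mathcal B$, then all steps of $u$ are safe, no spot of $u$ is tight, and no step of $u$ goes between two linked spots.
\end{observation}

\subsubsection{The shortcut}

\begin{lemma}\label{lem:shortcut}
We have $\td(I^{m+1},I^{m+2})\le\Delta$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\{m+1,m+2\}$. We construct one half of a plan, starting from $I^\alpha$. Each token $i$ receives a block $\Lambda_i$, which is either the \emph{left block} $\{1,\dots,m\}$ or the \emph{right block} $\{m+3,\dots,2m+2\}$. It has one route for each $\beta\in\Lambda_i$. The blocks are specified during the construction.

At any moment, each token plays one role, stands on a spot of that role, and is either \emph{anchored} or \emph{free}. When a token stands on the spot $x$, its route $\beta$ is at
\[
\begin{cases}x^\alpha&\text{if the token is anchored and $x$ is not tight,}\\ x^\beta&\text{otherwise.}\end{cases}
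\]
Its shadow is $N[x^\alpha]$ in the first case, and $Z(x)$ in the second case by (U2). In both cases the shadow is contained in $Y^\alpha(x)$. So when a token performs step $j$ of the tour, (P2) holds provided that each of its routes moves within a component of $G_j^\alpha$.

Initially token $i$ plays role $i$ and is anchored, and all its routes start at the position of that role in $I^\alpha$. To reach the positions prescribed above, we spend one step on each token whose spot $x$ is tight, moving its route $\beta$ from $x^\alpha$ to $x^\beta$. These two vertices touch. If another token is on the spot $y$, then its shadow is contained in $N[y^\alpha]$, which contains neither of them by Observation~\ref{obs:unlinked}. So these steps satisfy (P2).

\smallskip\noindent\emph{Four operations.}
The tokens now go around the tour repeatedly, using the following operations.
\begin{itemize}
\item[(a)] \emph{An anchored token performs any step $j$ and stays anchored.} The path $P_j^\alpha$ lies in $G_j^\alpha$. If $p_j$ is tight, then $p_j^\beta$ touches $p_j^\alpha$ and lies in $G_j^\alpha$ by Observation~\ref{obs:unlinked}. The same holds for $q_j$.

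\item[(b)] \emph{A free token performs a safe step $j$ and stays free.} Its route $\beta$ uses $P_j^\beta$.

\item[(c)] \emph{An anchored token performs an exit $j$ and becomes free.} We give it the left block if the step is a left exit, and the right block otherwise. Then, for every $\beta$ in its block, $q_j^\beta$ lies in the same component of $G_j^\alpha$ as $p_j^\alpha$. A tight spot $p_j$ is handled as in (a).

\item[(d)] \emph{At a contact, an anchored token playing a role $u\in\mathcal B$ and a free token exchange their roles. The first stays anchored and the second stays free.} This takes two additional steps, which we now describe.
\end{itemize}
By (U1), the vertices $c_1,\dots,c_4$ of the contact are given by spots, which we denote by the same letters. By symmetry, assume that $u$ is on $c_1$, so that $c_1$ and $c_2$ are spots of $u$. Let $O$ be the set of spots of the other $k-2$ roles. No $c_i$ is linked to a spot of $O$. No $c_i$ is linked to $c_1$ either. For $c_1$ and $c_2$ this is Observation~\ref{obs:roles}, and $c_3$ and $c_4$ do not touch $c_1$ within a tour.

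In the first step, route $\beta$ of the free token follows the path $c_4^\beta c_3^\beta c_2^\beta c_1^\beta$. By Observation~\ref{obs:unlinked}, this path avoids $Y^\alpha(y)$ for all $y\in O\cup\{c_1\}$. The shadow of the free token is now $Z(c_1)$. In the second step, route $\beta$ of the anchored token follows the path $c_1^\alpha c_2^\alpha c_3^\alpha c_4^\alpha$, and continues to $c_4^\beta$ if $c_4$ is tight. By the definition of a contact and Observation~\ref{obs:unlinked}, these vertices avoid $Z(c_1)$ and all sets $Y^\alpha(y)$ with $y\in O$. So both steps satisfy (P2).

\smallskip\noindent\emph{Freeing all tokens.}
We call a role anchored or free according to the token that plays it. We proceed in rounds of two laps of the tour. Between rounds, all roles of $\mathcal A$ are anchored. Unless stated otherwise, steps are performed by (a) or (b), which is possible because all steps of the roles in $\mathcal B$ are safe.

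Suppose that some role of $\mathcal B$ is anchored. The graph $\Gamma$ is connected and $\mathcal A\ne\emptyset$. Choose an anchored role $u\in\mathcal B$ at minimum distance from $\mathcal A$ in $\Gamma$, and a neighbor $h$ of $u$ that is closer to $\mathcal A$. Consider a contact between $u$ and $h$ in the second lap of the round. If $h\in\mathcal B$, then $h$ is free by the choice of $u$. If $h\in\mathcal A$, we free it by (c) at its last exit before this contact, which may lie in the first lap. Its remaining steps before the contact are not exits, so they are safe by Lemma~\ref{lem:exit}, and (b) applies to them. At the contact we apply (d), and then we finish the lap.

Now $u$ is free and $h$ is anchored. The sum of the distances to $\mathcal A$ of the anchored roles has decreased by one. This sum is initially less than $k^2$, so after fewer than $k^2$ rounds all roles of $\mathcal B$ are free. In one more lap, we free each role of $\mathcal A$ at its last exit. Its later steps are again safe.

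All tokens are now free. Only (c) changes the status of a token, so each token has been freed exactly once, and its block is well defined. The number of steps is at most
\[
k+k^2(2\ell+2)+\ell\le4k^2\ell=L/2 .
\]

\smallskip\noindent\emph{Joining the two halves.}
Use the same sequence of operations and the same blocks for $\alpha=m+1$ and for $\alpha=m+2$. This is possible because none of our choices depends on $\alpha$, and both indices lie between the two blocks. At the end, each token is free and stands on the same spot $x$ in both constructions, so its route $\beta$ ends at $x^\beta$ in both. Condition (P2) is invariant under reversing time. Hence the first construction, followed by the reverse of the second, is a plan from $I^{m+1}$ to $I^{m+2}$ of length at most $L$, with $m=3k^2sL$ routes per token. Lemma~\ref{lem:plan} gives $\td(I^{m+1},I^{m+2})\le4k^2L=\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trips}]
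The numbers $d$, $\ell$, $L$, $m$ and $\Delta$ depend only on $k$ and $s$. The same is true of the numbers of spots, steps and colors used to obtain (U1)--(U4). So we can compute from $k$ and $s$ a number $M$ for which $2m+2$ tours remain, and then a number $N>4d$ for which Lemma~\ref{lem:distant} holds. If some component had two configurations at trip distance at least $N$, then Lemma~\ref{lem:shortcut} would contradict Lemma~\ref{lem:distant}. We can therefore take $f(k,s)=N$. Finally, each trip can be performed with fewer than $|V(G)|$ slides.
\end{proof}

\subsection{\TS{} on semi-ladder-free and biclique-free graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ and $T$ be the two given configurations. By Theorem~\ref{thm:trips}, either $\td(S,T)\le f(k,s)$ or $\td(S,T)=\infty$. The algorithm of Proposition~\ref{prop:algo}, run with $L=f(k,s)$, distinguishes between these two cases. For graphs with no $K_{t,t}$ subgraph, take $s=3t$ by Observation~\ref{obs:biclique}.
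\end{proof}

Every class of bounded treewidth or bounded degeneracy, every proper minor-closed class and every nowhere dense class excludes some biclique as a subgraph. This gives the entries of Table~\ref{tab}.

\section{Hardness and a dichotomy}\label{sec:hard}

For classes closed under taking subgraphs, Theorem~\ref{thm:main} cannot be extended. This follows from the known lower bound.

\begin{theorem}[Bartier, Bousquet, Dallard, Lomer and Mouawad~\cite{BBDLM}]\label{thm:hard}
Parameterized by the number of tokens, \TS{} is W[1]-hard on the class of bipartite graphs.
\end{theorem}

\begin{corollary}
Let $\mathcal G$ be a class of graphs closed under taking subgraphs. If $K_{t,t}\notin\mathcal G$ for some $t$, then \TS{} parameterized by $k$ is FPT on $\mathcal G$. Otherwise it is W[1]-hard on $\mathcal G$.
\end{corollary}

\begin{proof}
In the first case no graph of $\mathcal G$ has a $K_{t,t}$ subgraph, and Theorem~\ref{thm:main} applies. In the second case $\mathcal G$ contains every bipartite graph, and Theorem~\ref{thm:hard} applies.
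\end{proof}

In particular, on the graphs that exclude a fixed graph $H$ as a subgraph, \TS{} is FPT if $H$ is bipartite and W[1]-hard if it is not.

\end{document}
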